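\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\rn}{{\mathbb{R}^n}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tN}{\widetilde{\mathcal{N}}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\RR}{\operatorname{Re}}

\begin{document}

\title{L\'evy type processes with a general reference measure: construction and two-sided estimates for the transition probability density}
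\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Consider an integro-differential operator with a symmetric jump kernel $m(x,u)\mu(du)$, where $0<b_1\le m\le b_2$ and $m$ is H\"older continuous in $x$. We prove that its closure generates a Feller process for \emph{every} symmetric L\'evy measure $\mu$. Under the Hartman--Wintner condition this process has a bounded H\"older continuous transition density $p_t(x,y)$. Let $q_t$ be the density of the L\'evy process with L\'evy measure $\mu$. We show that the estimate $C^{-1}q_{\beta_1t}(y-x)\le p_t(x,y)\le Cq_{\beta_2t}(y-x)$, with arbitrary $0<\beta_1<b_1$ and $\beta_2>b_2$, holds for all such $m$ if and only if $q_t(0)$ is doubling for small $t$. Dini continuity of $m$ is enough for this estimate. We also prove it for non-symmetric operators with drift that satisfy a lower scaling condition of order greater than one.
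\end{abstract}

\section{Introduction}

Let $\mu$ be a L\'evy measure on $\rn$. The subject of this paper is the \emph{L\'evy type operator}
\begin{equation}\label{L}
Lf(x)=a(x)\cdot\nabla f(x)+\int_{\rn}\big(f(x+u)-f(x)-u\cdot\nabla f(x)\I_{\{|u|\le1\}}\big)m(x,u)\,\mu(du),
\end{equation}
in which $m$ lies between two positive constants. For $m\equiv1$ and $a\equiv0$ it generates a L\'evy process $Z$, which is to $L$ what Brownian motion is to a uniformly elliptic operator. Three questions arise. Does $L$ determine a unique Markov process? Does this process have a transition density $p_t(x,y)$? Can $p_t$ be compared with the density $q_t$ of $Z_t$? For diffusions with H\"older coefficients all three answers are positive, and the last one takes the form of the Aronson type estimate
\begin{equation}\label{aronson}
C^{-1}q_{\beta_1t}(y-x)\le p_t(x,y)\le Cq_{\beta_2t}(y-x),\qquad t\in(0,T],\quad x,y\in\rn .
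\end{equation}

Knopova and Kulik \cite{KK} answered the first two questions under condition \textbf{A1} below. This condition allows $\mu$ to be singular, but it makes the characteristic exponent $\psi$ of $Z$ grow at least like a power, and at comparable rates in all directions. They bounded $p_t$ from above by a \emph{compound kernel}, the convolution of a rescaled exponential function with a sub-probability measure produced by the construction. Their lower bound is non-trivial only near the diagonal.

We determine what each question requires of $\mu$ when the kernel is symmetric. Existence and uniqueness require nothing: $\mu$ may be degenerate, lacunary, of order zero, or of different orders in different directions. A H\"older continuous density exists as soon as $\psi(\xi)/\log|\xi|\to\infty$. Estimate \eqref{aronson} holds exactly when $q_t(0)\le Cq_{2t}(0)$ for small $t$, and then $\beta_1,\beta_2$ can be taken arbitrarily close to the bounds for $m$. We also prove \eqref{aronson} for non-symmetric operators of order greater than one. As a result, the estimates of \cite{KK} for $p_t$ are replaced by matching ones in the whole range of that paper.

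We now describe related work. For L\'evy measures comparable to a radial density, heat kernels were constructed and estimated in \cite{CZ,KSV,GS,MS}; Dini coefficients are treated in \cite{CZ2}. Anisotropic and singular kernels are studied in \cite{BKS,KKS,KKR}. The last two papers also cover models with no common reference measure, which are outside our scope. An $L^p$-theory for $x$-dependent kernels is developed in \cite{MP,DJK,CKP}, and one for very singular $x$-independent kernels of a fixed order in \cite{DR}. Each of these papers imposes scaling or non-degeneracy conditions on the jump measure. We know of no earlier uniqueness theorem for H\"older continuous $m$ and arbitrary symmetric $\mu$.

For symmetric Dirichlet forms, Kassmann, Kim and Kumagai \cite{KKK} conjectured that a jump kernel comparable to that of a non-degenerate stable process yields a comparable heat kernel. They proved this for the cylindrical stable measure; see \cite{KW} for an extension. Theorem~\ref{t3} below answers the analogous question for the non-divergence form operators \eqref{L}, with comparability understood as in \eqref{aronson}. We make no claim about Dirichlet forms.

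Two ideas from elsewhere are essential here. The first is the martingale representation of L\'evy multipliers due to Ba\~nuelos and Bogdan \cite{BB}. We need a maximal version of their theorem, in the spirit of \cite{GHS}. The second is Ginibre's correlation inequality \cite{Gi}. For heat kernels on finite abelian groups, its consequence \eqref{gin} and the monotonicity of $q_t(x)/q_t(0)$ in $t$ were obtained by Price \cite{Pr} by a different method.

Section~\ref{s2} contains the assumptions, the plan of the proofs and the statements. The process is constructed in Section~\ref{s3}, and its density in Section~\ref{s4}. Section~\ref{s5} deals with the parametrix series, Section~\ref{s6} with the two-sided bounds, and Section~\ref{s7} with the necessity of the assumptions. The properties of $q_t$ used in Sections~\ref{s5} and \ref{s6} are proved in Appendices A and B.

\section{Setting, method and results}\label{s2}

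\subsubsection*{Notation}

We write $C_\infty$ for the space of continuous functions on $\rn$ that vanish at infinity, and $C^2_\infty$ for the functions whose derivatives up to order two lie in $C_\infty$. The norm of $L^p$ is $\|\cdot\|_p$, and $p'=p/(p-1)$. Constants $c,C$ may change from line to line. We put $\check f(x)=f(-x)$ and
$$
d_uf(x)=f(x+u)-f(x),\qquad \Delta_uf=\tfrac12(d_uf+d_{-u}f).
$$
The symbol $*$ denotes convolution on $\rn$, and
$$
(f\circledast g)_t(x,y)=\int_0^t\!\int f_{t-s}(x,z)g_s(z,y)\,dz\,ds .
$$

\subsection{The model and the plan of the proofs}

Let $A_{\varphi,b}$ be the operator \eqref{L} with $m(x,u)=\varphi(u)$ and $a(x)=b$. Put $A_\varphi=A_{\varphi,0}$, $A=A_1$ and $L^z=A_{m(z,\cdot),a(z)}$. The L\'evy process $Z$ has generator $A$ and semigroup $Q_t$, and $\Ee e^{i\xi\cdot Z_t}=e^{-t\psi(\xi)}$. Its compensated jump measure is denoted by $\tN$. For $1<p<\infty$ let $\cD_p$ be the domain of the generator of $Q_t$ in $L^p$, with norm $\|w\|_p+\|Aw\|_p$. The space $C_c^\infty$ is dense in $\cD_p$.

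The coefficients are Borel functions. The assumptions of \cite{KK} are as follows.
\begin{itemize}
\item[\textbf{A1.}] For some $\alpha\in(0,2)$ and all large $r$,
$$
0<\sup_{|l|=1}\int\big((r\,l\cdot u)^2\wedge1\big)\mu(du)\le\frac2\alpha\,\inf_{|l|=1}\int_{|r\,l\cdot u|\le1}(r\,l\cdot u)^2\mu(du).
$$
\item[\textbf{A2.}] $0<b_1\le m(x,u)\le b_2$ and $|a(x)|\le b_3$.
\item[\textbf{A3.}] $|m(x,u)-m(y,u)|+|a(x)-a(y)|\le b_4(|x-y|^\gamma\wedge1)$ for some $\gamma\in(0,1]$.
\item[\textbf{A4.}] If $\alpha\le1$, then $a=0$ and the kernel $m(x,u)\mu(du)$ is symmetric.
\end{itemize}
We keep \textbf{A2} throughout and never assume \textbf{A1}. The theorems below use various combinations of the following conditions.
\begin{itemize}
\item[\textbf{A3$'$.}] $|m(x,u)-m(y,u)|+|a(x)-a(y)|\le\omega(|x-y|)$, where $\omega$ is concave, non-decreasing, constant on $[1,\infty)$, and $\int_0^1\omega(r)r^{-1}dr<\infty$.
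\item[\textbf{S.}] $\mu$ is symmetric, $m(x,u)=m(x,-u)$, and $a=0$.
\item[\textbf{HW.}] $\psi(\xi)/\log|\xi|\to\infty$ as $|\xi|\to\infty$.
\item[\textbf{D.}] $\int e^{-t\psi(\xi)}d\xi\le C\int e^{-2t\psi(\xi)}d\xi<\infty$ for $t\in(0,1]$; that is, $q_t(0)\le Cq_{2t}(0)$.
\item[\textbf{N.}] With $H(r)=\int(1\wedge|u|^2r^{-2})\mu(du)>0$, there are $\alpha>1$ and $c>0$ such that
$$
\RR\psi(\xi)\ge cH(1/|\xi|)\ \text{ for large }|\xi|,\qquad H(\lambda r)\ge c\lambda^{-\alpha}H(r)\ \text{ for }\lambda,r\in(0,1].
$$
\end{itemize}

For a general $\mu$ the frozen operators $L^z$ have no heat kernels, so a parametrix cannot be started. We solve the resolvent equation in $L^p$ instead. The solution inherits some regularity from the coefficients, and for large $p$ this is enough to pass to $C_\infty$.

The proof of \eqref{aronson} has three steps. First we establish a Harnack inequality for $q_t$ that is valid in the whole space. Next we use $q_{Kt}$, with a large $K$, as the majorant in the parametrix series. Unlike a compound kernel, it is stable under convolution. Finally, a coupling of the process with $Z$ gives the off-diagonal lower bound and brings $K$ down to $\beta_2$.

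\subsection{Main results}

\begin{theorem}\label{t1}
Let $\mu$ be any symmetric L\'evy measure, and assume \textbf{S}, \textbf{A2} and \textbf{A3}.
\begin{itemize}
\item[a)] The closure $\bar L$ of $(L,C_c^\infty)$ in $C_\infty$ generates a conservative Feller semigroup $(S_t)_{t\ge0}$. The martingale problem for $(L,C_c^\infty)$ is well posed.
\item[b)] For every $p\in(1,\infty)$, $(S_t)$ extends to an analytic semigroup on $L^p$ whose generator has domain $\cD_p$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t2}
Assume \textbf{S}, \textbf{A2}, \textbf{A3} and \textbf{HW}. Then for $t>0$ the operator $S_t$ has a kernel $p_t(x,y)$ that is bounded and H\"older continuous in $(x,y)$, of every order $\eta<\gamma$. The map $t\mapsto p_t\in C_b^\eta(\mathbb R^{2n})$ is infinitely differentiable. Moreover, $p_t(\cdot,y)\in D(\bar L)$ and $\partial_tp_t(\cdot,y)=\bar Lp_t(\cdot,y)$.
\end{theorem}

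\begin{theorem}\label{t3}
Assume \textbf{A2}, \textbf{A3$'$}, and one of the following:
\begin{center}
Case I: \textbf{S} and \textbf{D};\qquad\qquad Case II: \textbf{N}.
\end{center}
Then statement a) of Theorem~\ref{t1} holds, and $S_t$ has a kernel $p_t(x,y)$ that is continuous on $(0,\infty)\times\rn\times\rn$. For all $\beta_1\in(0,b_1)$, $\beta_2>b_2$ and $T>0$ there is $C$ such that
$$
C^{-1}q_{\beta_1t}(y-x)\le p_t(x,y)\le Cq_{\beta_2t}(y-x),\qquad t\in(0,T],\quad x,y\in\rn .
$$
\end{theorem}

The conditions on $\mu$ are needed already for constant $m$.

\begin{theorem}\label{t4}
Let $\mu$ be symmetric, and suppose that $Z_t$ has a density $q_t$ for every $t>0$.
\begin{itemize}
\item[a)] If each $q_t$ is bounded and H\"older continuous, of an order independent of $t$, then \textbf{HW} holds.
\item[b)] If $q_t\le Cq_{\beta t}$ a.e.\ for some $\beta>1$ and all small $t$, then \textbf{D} holds.
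\item[c)] If $\mu$ has bounded support and $q_s\le Cq_t$ a.e., then $s\le t$.
\end{itemize}
\end{theorem}

Taking $m\equiv b_1$, we see from b) that in the symmetric case the estimate of Theorem~\ref{t3} holds for all admissible $m$ if and only if \textbf{D} holds. Taking $m\equiv b_1$ and $m\equiv b_2$, we see from c) that in general neither $\beta_1>b_1$ nor $\beta_2<b_2$ is possible.

\begin{remark}
Theorem~\ref{t3} covers every operator that satisfies \textbf{A1}--\textbf{A4}. Indeed, the derivative in $r$ of the left integral in \textbf{A1} is $2/r$ times the right one. Hence \textbf{A1} implies both inequalities in \textbf{N}, with the same $\alpha$. If $\alpha>1$, we are in Case~II. If $\alpha\le1$, then \textbf{S} holds after $\mu$ is replaced by $m(0,u)\mu(du)$. In this case $\psi(\xi)$ is comparable to $H(1/|\xi|)$ at infinity, so $\psi(K\xi)\ge2\psi(\xi)$ for some $K$ and all large $\xi$. A change of variables gives \textbf{D}. The bounds of \cite[Th.~2.5]{KK} follow from \eqref{aronson} and their constant coefficient case.
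\end{remark}

\begin{remark}
Every non-degenerate symmetric stable measure satisfies \textbf{D}, whatever its spectral measure. So does the cylindrical measure with $\psi(\xi)=\sum_i|\xi_i|^{\alpha_i}$, for arbitrary $\alpha_i\in(0,2)$. For the latter, Theorem~\ref{t3} says that $p_t(x,y)$ is comparable to
$$
\prod_{i=1}^n\frac{t}{(t^{1/\alpha_i}+|y_i-x_i|)^{1+\alpha_i}},\qquad t\in(0,T].
$$
The measure $|u|^{-n}\log(1/|u|)\I_{\{|u|<1\}}du$ satisfies \textbf{HW} but not \textbf{D}. Theorem~\ref{t1} applies, for instance, to any measure $\sum_kc_k(\delta_{u_k}+\delta_{-u_k})$ with $\sum_kc_k(1\wedge|u_k|^2)<\infty$.
\end{remark}

\begin{remark}
Evenness of $m$ cannot be omitted in Theorem~\ref{t1}. Take $n=1$, $a=0$, $\mu=\delta_1+\delta_{-1}$ and $m(x,\pm1)=2\mp b(x)/2$, where $b(x)=\operatorname{sgn}(x)(|x|^{1/2}\wedge1)$. Until its first jump the process solves $\dot x=b(x)$, and this equation has several solutions starting at $0$.

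The values $\beta_1=b_1$ and $\beta_2=b_2$ fail in Case~II. To see this, take $m\equiv1$, a constant $a\ne0$ and $\mu$ with bounded support, and compare exponential moments. We leave open whether they are allowed in Case~I. We also leave open whether $p_t$ is bounded when $e^{-t\psi}\in L^1$ for all $t>0$ but neither \textbf{HW} nor \textbf{D} holds.
\end{remark}

\section{Estimates in $L^p$. Proof of Theorem~\ref{t1}}\label{s3}

We start with a standard criterion.

\begin{lemma}\label{crit}
Assume \textbf{A2} and \textbf{A3$'$}. If $(\lambda-L)C_\infty^2$ is dense in $C_\infty$ for some $\lambda>0$, then statement a) of Theorem~\ref{t1} holds.
\end{lemma}

\begin{proof}
The operator $L:C^2_\infty\to C_\infty$ is bounded, so its closures from $C_c^\infty$ and from $C_\infty^2$ agree. It satisfies the positive maximum principle. By the Hille--Yosida--Ray theorem \cite[Th.~4.2.2]{EK}, $\bar L$ generates a Feller semigroup. The semigroup is conservative, because $\|L\zeta(\cdot/R)\|_\infty\to0$ as $R\to\infty$ for $\zeta\in C_c^\infty$. Finally, a dissipative operator with dense domain, for which $\lambda-L$ has dense range, has at most one solution of the martingale problem \cite[Th.~4.4.1]{EK}.
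\end{proof}

In the rest of this section and in Section~\ref{s4} we assume \textbf{S}, \textbf{A2} and \textbf{A3}. For even $\varphi$ we have $A_\varphi w=\int\Delta_uw\,\varphi(u)\mu(du)$.

\subsection{Constant coefficients}

For $N=1$ the next lemma is the theorem of Ba\~nuelos and Bogdan \cite{BB}, and the proof is a vector-valued version of theirs. We use the following form of martingale type $2$, see \cite{Pi} and \cite[\S3.5]{HNVW}. If $2\le q<\infty$ and $1<p<\infty$, then every $\ell^q$-valued martingale with $M_0=0$ satisfies
\begin{equation}\label{pisier}
\Ee|M_k|_q^p\le C_{p,q}\,\Ee\Big(\sum_{j\le k}|M_j-M_{j-1}|_q^2\Big)^{p/2}.
\end{equation}

\begin{lemma}\label{max}
Let $1<p<\infty$ and $\eps>0$. For even Borel functions $\varphi_1,\dots,\varphi_N$ with values in $[-1,1]$,
$$
\big\|\max_{i\le N}|A_{\varphi_i}w|\big\|_p\le CN^\eps\|Aw\|_p,\qquad w\in C_c^\infty,
$$
where $C$ depends only on $p$ and $\eps$.
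\end{lemma}

\begin{proof}
We may take $w$ real. Since $\|\Delta_uw\|_p\le C_w(1\wedge|u|^2)$, we may also assume by truncation that $\mu$ is finite. Put $q=\max(2,1/\eps)$, $f=Aw$ and $\varphi=(\varphi_1,\dots,\varphi_N)$. On $[0,T]$ consider the martingales
$$
F_t^x=Q_{T-t}f(x+Z_t),\qquad M_t^x=\int_0^t\!\int\varphi(u)\,d_uQ_{T-s}f(x+Z_{s-})\,\tN(ds,du).
$$
The $\ell^q$-norm of each jump of $M^x$ is at most $N^{1/q}$ times the modulus of the jump of $F^x$. Between jumps $M^x$ is Lipschitz, and its total variation has all moments. We can therefore pass to the limit in \eqref{pisier} along refining partitions. Combined with Burkholder's inequality for $F^x$, this gives $\Ee|M_T^x|_q^p\le CN^{p/q}\Ee|f(x+Z_T)|^p$. Hence
\begin{equation}\label{Mx}
\int\Ee|M_T^x|_q^p\,dx\le CN^{p/q}\|f\|_p^p .
\end{equation}
Let $g\in C_c^\infty(\rn;\mathbb R^N)$. By the It\^o isometry and the identity $\langle d_uf,d_ug_i\rangle=-2\langle\Delta_uf,g_i\rangle$,
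\begin{align*}
\int\Ee\big[M_T^x\cdot g(x+Z_T)\big]dx&=\sum_i\int_0^T\!\!\int\langle d_uQ_sf,d_uQ_sg_i\rangle\varphi_i(u)\mu(du)\,ds\\
&=-2\sum_i\int_0^T\langle A_{\varphi_i}Q_{2s}Aw,g_i\rangle\,ds=\sum_i\langle A_{\varphi_i}(w-Q_{2T}w),g_i\rangle .
\end{align*}
By \eqref{Mx} and H\"older's inequality, the left side is at most $CN^{1/q}\|f\|_p\|g\|_{L^{p'}(\ell^{q'})}$. By Plancherel's theorem, $\|A_{\varphi_i}Q_{2T}w\|_2\le\|\psi e^{-2T\psi}\|_\infty\|w\|_2\to0$ as $T\to\infty$. The lemma follows by duality.
\end{proof}

Commutators with cut-off functions will be controlled by
$$
Gw(x)=\int(1\wedge|u|)\,|d_uw(x)|\,\mu(du).
$$

\begin{lemma}\label{first}
For $1<p<\infty$ and $\eps>0$ we have $\|Gw\|_p\le\eps\|Aw\|_p+C_\eps\|w\|_p$ for all $w\in C_c^\infty$.
\end{lemma}

\begin{proof}
Let $f\in C_b^2\cap L^p$ be real, and fix $x$ and $t\le1$. Put $\chi(u)=(1\wedge|u|)\operatorname{sgn}d_uQ_tf(x)$ and $M=\int_0^t\int\chi(u)\tN(ds,du)$. The It\^o isometry gives
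$$
\Ee\big[f(x+Z_t)M\big]=\int_0^t\!\int\chi(u)\,\Ee\, d_uQ_{t-s}f(x+Z_s)\,\mu(du)ds=t\,GQ_tf(x).
$$
The variable $M$ is centred, and its cumulants $t\int\chi^jd\mu$, $j\ge2$, are bounded by $Ct$. Thus $\Ee M^{2k}\le C_kt$. Take $2k\ge p'$. H\"older's inequality yields $GQ_tf\le Ct^{-1+1/(2k)}(Q_t|f|^p)^{1/p}$, and so
$$
\|GQ_tf\|_p\le Ct^{-1+1/(2k)}\|f\|_p .
$$
Apply this to $w=Q_\tau w-\int_0^\tau Q_tAw\,dt$ with small $\tau$.
\end{proof}

Let $\zeta\in C_c^\infty$ satisfy $\|\zeta\|_p=1$, and put $\zeta_z=\zeta(\cdot-z)$. For even $\varphi$ with $|\varphi|\le1$,
\begin{equation}\label{Rz}
|A_\varphi(\zeta_zw)-\zeta_zA_\varphi w|\le R_z:=\int\big(|w|\,|\Delta_u\zeta_z|+|d_u\zeta_z|\,|d_uw|\big)\mu(du).
\end{equation}
Minkowski's inequality in $L^p(dz)$ gives
\begin{equation}\label{Rz2}
\Big(\int\|R_z\|_p^p\,dz\Big)^{1/p}\le C_\zeta\big(\|w\|_p+\|Gw\|_p\big).
\end{equation}

\subsection{Variable coefficients}

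\begin{lemma}\label{var}
Let $1<p<\infty$, $\vartheta\in(0,1)$ and $0<\kappa\le b_2+b_4$. Let $k(x,u)$ be even in $u$, with $|k(x,u)-k(y,u)|\le2b_4|x-y|^\gamma$. For $w\in C_c^\infty$ put $L_kw(x)=A_{k(x,\cdot)}w(x)$.
\begin{itemize}
\item[a)] If $|k(x,\cdot)|\le\kappa$ for $x$ in a ball $B$ of radius at most $1$, then $\|\I_BL_kw\|_p\le C\kappa^\vartheta\|Aw\|_p$.
\item[b)] If $|k|\le\kappa$ everywhere, then $\|L_kw\|_p\le C\kappa^\vartheta\|w\|_{\cD_p}$.
\end{itemize}
The constant does not depend on $k$, $\kappa$ or $B$.
\end{lemma}

\begin{proof}
a) For $j\ge0$ choose a $2^{-j}$-net in $B$ with at most $C2^{jn}$ points. Let $x_j$ be a point of this net nearest to $x\in B$. Then, uniformly in $u$,
$$
k(x,\cdot)=k(x_0,\cdot)+\sum_{j\ge1}\big(k(x_j,\cdot)-k(x_{j-1},\cdot)\big).
$$
As $x$ varies, the $j$-th term runs through at most $C4^{jn}$ functions of $u$. Each of them is bounded by $C\min(\kappa,2^{-j\gamma})\le C\kappa^\vartheta2^{-j\gamma(1-\vartheta)}$. Apply Lemma~\ref{max} with $2n\eps<\gamma(1-\vartheta)$ and sum over $j$.

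b) Take $\zeta$ supported in the unit ball. By \eqref{Rz}, $|\zeta_zL_kw|\le\I_{B(z,1)}|L_k(\zeta_zw)|+\kappa R_z$. Part a) and \eqref{Rz} now give $\|\zeta_zL_kw\|_p\le C\kappa^\vartheta(\|\zeta_zAw\|_p+\|R_z\|_p)$. Take the norm in $L^p(dz)$, and use \eqref{Rz2} and Lemma~\ref{first}.
\end{proof}

In particular, $L$ extends to a bounded operator $\cD_p\to L^p$. On the Sobolev space $W^{2,p}$ this extension is still given by \eqref{L}.

\begin{lemma}\label{res}
For $1<p<\infty$ there are $\lambda_0,C>0$ such that, for $\RR\lambda\ge\lambda_0$, the operator $\lambda-L:\cD_p\to L^p$ is bijective and
\begin{equation}\label{apriori}
|\lambda|\,\|w\|_p+\|Aw\|_p\le C\|(\lambda-L)w\|_p .
\end{equation}
For any two values of $p$, the inverses are consistent when $\RR\lambda$ is large.
\end{lemma}

\begin{proof}
By Stein's theorem \cite[Ch.~III]{St}, a symmetric Markov semigroup on $L^p$ extends to an analytic contraction semigroup in a sector depending only on $p$. Hence $|\lambda|\|w\|_p+\|L^zw\|_p\le C_p\|(\lambda-L^z)w\|_p$ for $\RR\lambda>0$. Lemma~\ref{max}, applied to the measure $m(z,u)\mu(du)$, gives $\|Aw\|_p\le C\|L^zw\|_p$. So \eqref{apriori} holds for $L^z$, uniformly in $z$.

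Let $w\in C_c^\infty$, and take $\zeta$ supported in $B(0,r)$, $r\le1$. By \eqref{Rz},
$$
|(\lambda-L^z)(\zeta_zw)|\le|\zeta_z(\lambda-L)w|+\I_{B(z,r)}|(L-L^z)(\zeta_zw)|+2b_2R_z .
$$
By Lemma~\ref{var}\,a), the middle term has norm at most $Cr^{\gamma/2}\|A(\zeta_zw)\|_p$. Fix $r$ so small that this term is absorbed in the estimate for $L^z$. Using \eqref{Rz} once more, we get
$$
|\lambda|\,\|\zeta_zw\|_p+\|\zeta_zAw\|_p\le C\big(\|\zeta_z(\lambda-L)w\|_p+\|R_z\|_p\big).
$$
Take the norm in $L^p(dz)$. By \eqref{Rz2} and Lemma~\ref{first}, the contribution of $R_z$ is absorbed when $\lambda_0$ is large. This proves \eqref{apriori}.

The same estimate holds uniformly for the coefficients $(1-\tau)b_1+\tau m$, $\tau\in[0,1]$. Since $\lambda-b_1A$ is bijective, so is $\lambda-L$, by the method of continuity. The same argument applies to $\lambda-L:\cD_p\cap\cD_q\to L^p\cap L^q$, which gives consistency.
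\end{proof}

\subsection{Proof of Theorem~\ref{t1}}

Let $(\Pi_j)_{j\ge0}$ be a Littlewood--Paley decomposition of the identity. For $j\ge1$ the symbol of $\Pi_j$ is supported in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$. We shall use Bernstein's inequality $\|g\|_q\le C2^{jn(1/p-1/q)}\|g\|_p$, valid for $p\le q$ and $g$ with spectrum in $\{|\xi|\le2^{j+2}\}$.

Fix $\eta\in(0,\gamma)$, and let $\tau_hw=w(\cdot+h)$. We have $[\tau_h,L]=L_k\tau_h$ with $k(x,u)=m(x+h,u)-m(x,u)$. By Lemma~\ref{var}\,b), $\|[\tau_h,L]w\|_p\le C|h|^\eta\|w\|_{\cD_p}$. Integrating against the kernel of $\Pi_j$, we obtain
\begin{equation}\label{comm}
\|[\Pi_j,L]w\|_p\le C2^{-j\eta}\|w\|_{\cD_p}.
\end{equation}
Together with \eqref{apriori}, this gives for $\lambda\ge\lambda_0$
\begin{equation}\label{key}
\|\Pi_jw\|_{\cD_p}\le C\big(\|\Pi_j(\lambda-L)w\|_p+2^{-j\eta}\|(\lambda-L)w\|_p\big).
\end{equation}

Now take $p>n/\eta$, $f\in C_c^\infty$ and $w=(\lambda-L)^{-1}f\in\cD_p$. By \eqref{key}, $\|\Pi_jw\|_{\cD_p}\le C_f2^{-j\eta}$. For fixed $z$ the function $L^z\Pi_jw$ is band-limited. Bernstein's inequality and Lemma~\ref{max} therefore give
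$$
\|\Pi_jw\|_\infty+\|L\Pi_jw\|_\infty\le\|\Pi_jw\|_\infty+\sup_z\|L^z\Pi_jw\|_\infty\le C_f2^{-j(\eta-n/p)}.
$$
The functions $w_J=\sum_{j\le J}\Pi_jw$ belong to $C_\infty^2\cap W^{2,p}$. By the last bound, $w_J$ and $(\lambda-L)w_J$ converge uniformly. Since $w_J\to w$ in $\cD_p$, the second limit is $f$. Thus $(\lambda-L)C_\infty^2$ is dense in $C_\infty$, and a) follows from Lemma~\ref{crit}.

By Lemma~\ref{res}, $(L,\cD_p)$ generates an analytic semigroup for each $p$, and these semigroups are consistent. We have just seen that for large $p$ the resolvents in $L^p$ and in $C_\infty$ agree on $C_c^\infty$. Hence so do the semigroups, and b) follows. \qed

\section{Decay of high frequencies. Proof of Theorem~\ref{t2}}\label{s4}

Fix $t>0$, $\eta\in(0,\gamma)$ and $p\in(1,\infty)$. We first show that
\begin{equation}\label{hf}
\|\Pi_jS_t\|_{p\to p}+\|S_t\Pi_j\|_{p\to p}\le C2^{-j\eta}.
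\end{equation}
Only large $j$ need to be considered. Put $\Lambda_j=\inf\{\psi(\xi):|\xi|\ge2^{j-2}\}$. By \textbf{HW}, $\Lambda_j/j\to\infty$.

Let $\widetilde\Pi_j=\Pi_{j-1}+\Pi_j+\Pi_{j+1}$, with $\Pi_{-1}=0$. The norm of $Q_s\widetilde\Pi_j$ is at most $C$ on $L^1$ and $L^\infty$, and at most $Ce^{-s\Lambda_j}$ on $L^2$. By interpolation it is at most $Ce^{-cs\Lambda_j}$ on $L^p$. Since $\Pi_jw=-\int_0^\infty Q_s\widetilde\Pi_jA\Pi_jw\,ds$, estimate \eqref{key} gives, with $\cL=\lambda_0-L$,
$$
\|\Pi_jw\|_p\le C_1\Lambda_j^{-1}\big(\|\Pi_j\cL w\|_p+2^{-j\eta}\|\cL w\|_p\big).
$$
By analyticity, $\|\cL^iS_t\|_{p\to p}\le\|\cL S_{t/i}\|_{p\to p}^i\le(C_2i/t)^i$ for $i\ge1$. Let $k=\lfloor t\Lambda_j/(2C_1C_2)\rfloor$, and apply the preceding display to $w=\cL^iS_tf$ for $i=0,\dots,k-1$. We get
$$
\|\Pi_jS_t\|_{p\to p}\le C\Big(\frac{C_1C_2k}{t\Lambda_j}\Big)^k+2^{-j\eta}\sum_{i=1}^k\Big(\frac{C_1C_2i}{t\Lambda_j}\Big)^i\le C2^{-k}+2^{-j\eta}.
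$$
Since $k\ge j$ for large $j$, this bounds the first term in \eqref{hf}. For the second term, note that
$$
[\Pi_j,(\lambda-L)^{-1}]=(\lambda-L)^{-1}[\Pi_j,L](\lambda-L)^{-1}.
$$
On the contour of the Dunford integral for $S_t$, the resolvent is uniformly bounded from $L^p$ to $\cD_p$. So \eqref{comm} gives $\|[\Pi_j,S_t]\|_{p\to p}\le C2^{-j\eta}$, and \eqref{hf} is proved.

By \eqref{hf} and Bernstein's inequality, $S_t$ maps $L^p$ to $L^q$ whenever $0\le1/p-1/q<\eta/n$. After finitely many such steps, $S_t:L^{p'}\to L^p$ is bounded for all $p\in[2,\infty)$ and $t>0$. By analyticity it depends smoothly on $t$ in the operator norm. For $0<2t_0<t$ write
$$
\Pi_iS_t\Pi_j=\widetilde\Pi_i\,(\Pi_iS_{t_0})\,S_{t-2t_0}\,(S_{t_0}\Pi_j)\,\widetilde\Pi_j .
$$
Read as a map $L^1\to L^{p'}\to L^p\to L^\infty$, this operator has norm at most $C2^{-(i+j)(\eta-n/p)}$. Its kernel obeys the same bound, and is band-limited at the scale $2^i$ in $x$ and $2^j$ in $y$. So the sum of these kernels over $i,j$ converges in $C_b^{\eta'}(\mathbb R^{2n})$ for every $0<\eta'<\eta-n/p$. The same is true for all time derivatives. As $\eta<\gamma$ and $p<\infty$ are arbitrary, the first two assertions follow.

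The same estimates show that $S_t:L^1\to L^p$ is bounded, so $p_t(\cdot,y)\in L^p$. Being uniformly continuous, $p_t(\cdot,y)$ lies in $C_\infty$. Finally, $S_hp_t(\cdot,y)=p_{t+h}(\cdot,y)$ is differentiable at $h=0$ in the uniform norm. This is the last assertion. \qed

\section{The parametrix series}\label{s5}

In Sections~\ref{s5} and \ref{s6} and in the appendices we work under the assumptions of Theorem~\ref{t3}. \emph{Inequalities are asserted for all sufficiently small times.} The threshold and the constants may depend on fixed parameters such as $\eps$, $K$ and $\Lambda$, but not on the time or the space variables. We write $\omega(x)=\omega(|x|)$; this function is subadditive.

\subsection{Properties of $q_t$}

Put $V(t)=\sup_xq_t(x)$, which is non-increasing in $t$. Define
$$
\cM f=\int|\Delta_uf|\,\mu(du)\ \text{ in Case I},\qquad
\cM f=|\nabla f|+\int\big|d_uf-u\cdot\nabla f\,\I_{\{|u|\le1\}}\big|\mu(du)\ \text{ in Case II}.
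$$
Call a pair $(\varphi,b)$ \emph{$\Lambda$-admissible} if $0\le\varphi\le\Lambda$ and $|b|\le\Lambda$. In Case~I we also require that $\varphi$ is even and $b=0$. For such a pair $|A_{\varphi,b}f|\le\Lambda\cM f$. Let $\sigma_t^{\varphi,b}$ be the law at time $t$ of the L\'evy process with generator $A_{\varphi,b}$.

\begin{proposition}\label{qt}
There are symmetric Borel sets $B_t\ni0$ and functions $g_t\in C_b^2$ with the following properties.
\begin{itemize}
\item[(i)] $V(t)\le CV(2t)$.
\item[(ii)] $g_t(0)=1$, $g_t\le\I_{B_t}$ and $\cM g_t\le C/t$.
\item[(iii)] For each $\eps>0$, $q_{\eps t}\ge cV(t)$ on $B_t+B_t+B_t$.
\item[(iv)] For each $\eps>0$, $q_{\eps t}(x)\le Cq_{3\eps t}(x+y)$ for all $x\in\rn$ and $y\in B_t$.
\item[(v)] $\cM\check q_t\le Ct^{-1}\check q_{Kt}$ for some $K$.
\end{itemize}
In Case II, $B_t$ is a ball of radius at least $ct^{1/\alpha}$.
\end{proposition}

The proof is given in Appendix~A for Case~I and in Appendix~B for Case~II. Apply Dynkin's formula to $g_{Kt}$. By (ii), there is $K(\Lambda)$ such that every $\Lambda$-admissible pair satisfies
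\begin{equation}\label{conc}
\sigma_{s}^{\varphi,b}(B_{Kt})\ge1-s\Lambda\|\cM g_{Kt}\|_\infty\ge\tfrac12,\qquad s\le t,\quad K\ge K(\Lambda).
\end{equation}
The next lemma uses only (ii) and (iv).

\begin{lemma}\label{comp}
For $\eps>0$ and every $\Lambda$-admissible pair, $q_{\eps t}*\sigma_t^{\varphi,b}\le Cq_{(3\eps+\Lambda)t}$. Moreover, $q_{\beta t}\le Cq_{\beta't}$ whenever $0<\beta\le\beta'$.
\end{lemma}

\begin{proof}
Put $\sigma'=\sigma_t^{\Lambda-\varphi,-b}$. By (iv) and \eqref{conc}, $q_{\eps t}\le Cq_{3\eps t}*\sigma'$. Convolve with $\sigma_t^{\varphi,b}$, and note that $\sigma'*\sigma_t^{\varphi,b}$ has density $q_{\Lambda t}$. For the second claim, (iv) gives $q_{\beta t}=q_{(\beta-\eps)t}*q_{\eps t}\le Cq_{(\beta+2\eps)t}$ for any $\eps\in(0,\beta)$. Iterate this finitely many times.
\end{proof}

Since $\Ee(1\wedge|Z_s|^2)\le Cs$ and $\omega$ is concave and subadditive, we have
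\begin{equation}\label{wq}
\|\omega q_s\|_1\le C\omega(\sqrt s),\qquad \omega q_s\le2(\omega q_{s/2})*q_{s/2}\le C\omega(\sqrt s)V(s).
\end{equation}
We also need a bound that keeps track of the shape of $\omega q_s$.

\begin{lemma}\label{weight}
Let $s^{1/3}\le\rho\le1$ and $\mu_\rho(du)=(1\wedge|u|^2\rho^{-2})\mu(du)$. Then
$$
\omega q_s\le C\big(\omega(\rho)\delta_0+s\mu_\rho\big)*q_{5s/2}.
$$
\end{lemma}

\begin{proof}
Take a Poisson point process $(u_i)$ with intensity $s\mu$, and mark its points with independent symmetric signs $\epsilon_i$. Let $Y$ and $Y'$ be the compensated sums of the points marked $+$ and $-$. They are independent, and each has density $q_{s/2}$. The sum $Y+Y'$ does not depend on the signs, while $Y-Y'=\sum\epsilon_iu_i$. Hence
$$
\Ee\big[1\wedge|Y-Y'|^2\rho^{-2}\,\big|\,(u_i)\big]\le\sum_i1\wedge|u_i|^2\rho^{-2}.
$$
By the Mecke formula \cite[Th.~4.1]{LP}, for every Borel $F\ge0$,
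\begin{equation}\label{mecke}
\Ee\big[(1\wedge|Y-Y'|^2\rho^{-2})F(Y+Y')\big]\le s\int\Ee F(Z_s+u)\,\mu_\rho(du).
\end{equation}
We have $\Pp(|Y'|>\rho)\le Cs\rho^{-2}\le Cs^{1/3}$. So, by \eqref{conc}, the event $E=\{|Y'|\le\rho,\ Y'\in B_{K(1)s}\}$ has probability at least $1/4$. It is independent of $Y$. On $E$ we have, by subadditivity and (iv),
$$
\omega(Y)\le2\omega(\rho)+\omega(1)\big(1\wedge|Y-Y'|^2\rho^{-2}\big),\qquad q_{s/2}(x-Y)\le Cq_{3s/2}(x-Y-Y').
$$
Insert these bounds into $\omega(x)q_s(x)\le8\,\Ee[\omega(Y)q_{s/2}(x-Y);E]$, which follows from \eqref{wq}, and apply \eqref{mecke}.
\end{proof}

\subsection{The zero order approximation and the semigroup}

Let $\psi_z$ and $\fp_t^z$ be the exponent and the density of the L\'evy process with generator $L^z$. As in \cite{KK}, we freeze the coefficients at the end point:
$$
p_t^0(x,y)=\fp_t^y(y-x)=(2\pi)^{-n}\int e^{i\xi\cdot(x-y)-t\psi_y(\xi)}d\xi,\qquad
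\Phi_t(x,y)=\big((L^x-L^y)\check\fp_t^y\big)(x-y).
$$
The function $(1+\sup_z|\psi_z|)e^{-tb_1\RR\psi}$ is integrable for every $t>0$. Hence $p^0$ and $\Phi$ are well defined and jointly continuous. This is so even in Case~I, where $q_t$ is not assumed to be smooth.

We have $\fp_t^z=q_{b_1t}*\sigma_t^{m(z,\cdot)-b_1,a(z)}$. By (v) and Lemma~\ref{comp}, there is $K$ such that
\begin{equation}\label{frozen}
\fp_t^z\le Cq_{Kt},\qquad\cM\check\fp_t^z\le Ct^{-1}\check q_{Kt},\qquad|\Phi_t(x,y)|\le Ct^{-1}(\omega q_{Kt})(y-x).
\end{equation}
Let $P_t^0$ and $\Phi_t$ also denote the integral operators with kernels $p_t^0$ and $\Phi_t$. By \eqref{wq}, $\|\Phi_t\|_{\infty\to\infty}\le C\omega(\sqrt t)/t$, which is integrable at $0$.

The first two bounds in \eqref{frozen} also hold for the density $\fp_t^{(\tau)}$ associated with $(1-\tau)L^x+\tau L^y$, $\tau\in[0,1]$. Moreover, $\partial_\tau\check\fp_t^{(\tau)}=t(L^y-L^x)\check\fp_t^{(\tau)}$. It follows that $|\fp_t^y-\fp_t^x|(y-x)\le C(\omega q_{Kt})(y-x)$. Since $\int(1\wedge|w|^2)\fp_t^x(w)dw\le Ct$, we conclude that
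\begin{equation}\label{init}
\|P_t^0f-f\|_\infty\to0\quad\text{as }t\to0,\qquad f\in C_\infty .
\end{equation}

Let $f\in C_c$. Restricting the Fourier integral for $P_s^0f$ to $\{|\xi|\le R\}$ gives a function in $C_\infty^2$. As $R\to\infty$ these functions converge in the graph norm of $L$, locally uniformly in $s>0$. Thus $P_s^0f\in D(\bar L)$, the map $s\mapsto P_s^0f$ is of class $C^1$ in $C_\infty$, and
\begin{equation}\label{err}
(\bar L-\partial_s)P_s^0f=\Phi_sf .
\end{equation}
Consequently, for a small fixed $t_0$,
$$
(\lambda-\bar L)\int_\eps^{t_0}e^{-\lambda s}P_s^0f\,ds=e^{-\lambda\eps}P_\eps^0f-e^{-\lambda t_0}P_{t_0}^0f-\int_\eps^{t_0}e^{-\lambda s}\Phi_sf\,ds .
$$
Choose $\lambda$, independently of $f$, so that the last two terms together have norm at most $\|f\|_\infty/2$. Let $\eps\to0$ and use \eqref{init}. We find that every $f\in C_c$ is at distance at most $\|f\|_\infty/2$ from the range of $\lambda-\bar L$. By Riesz's lemma this range is dense. So Lemma~\ref{crit} applies and gives the semigroup $(S_t)$.

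Differentiating $S_{t-s}P_s^0f$ in $s$, and using \eqref{init} and \eqref{err}, we obtain $S_t=P_t^0+\int_0^tS_{t-s}\Phi_s\,ds$. This identity between kernels can be iterated. For small $t$ the remainder tends to zero, and so $S_t$ has the density
\begin{equation}\label{series}
p_t=\sum_{k\ge0}p_t^{(k)},\qquad p^{(0)}=p^0,\quad p^{(k)}=p^0\circledast\Phi^{\circledast k}.
\end{equation}

\subsection{Estimates for the series}

Fix $\theta\in(0,1/4]$; in Case~II we also require $\theta<1-1/\alpha$. Put $\Omega(t)=\int_0^t\omega(s^\theta)s^{-1}ds$. By \textbf{A3$'$}, $\Omega(t)\to0$ as $t\to0$.

\begin{lemma}\label{crude}
The function \eqref{series} is jointly continuous, and for some $K$
$$
|p_t(x,y)-p_t^0(x,y)|\le C\Omega(t)V(t),\qquad p_t(x,y)\le Cq_{Kt}(y-x).
$$
\end{lemma}

\begin{proof}
The term $p_t^{(k)}$ is the integral, over $s_0+\dots+s_k=t$, of the composition of the kernels $p^0_{s_0},\Phi_{s_1},\dots,\Phi_{s_k}$. One of the $s_i$ is at least $t/(k+1)$. We estimate the majorant \eqref{frozen} of that factor in $L^\infty$, and the other majorants in $L^1$. By \eqref{wq} and (i), the composition is bounded by
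$$
C^{k+1}V\Big(\frac t{k+1}\Big)\prod_{i=1}^k\frac{\omega(\sqrt{s_i})}{s_i}\le C_0^{k+1}V(t)\prod_{i=1}^k\frac{\omega(s_i^\theta)}{s_i}.
$$
Hence $|p_t^{(k)}|\le C_0^{k+1}\Omega(t)^kV(t)$, which proves the first estimate. The kernels are continuous. Locally uniformly in time, they are bounded and have small mass far from the diagonal. So their compositions are continuous, and dominated convergence gives the continuity of $p^{(k)}$ and of $p$.

For the second estimate, put $\nu_s=\mu_{s^\theta}$ and $\kappa_s=s^{-1}\omega(s^\theta)\delta_0+\nu_s$. By \eqref{frozen} and Lemmas~\ref{comp} and \ref{weight}, there is $K>1$ such that
$$
p_s^0(x,y)\le Cq_{Ks}(y-x),\qquad|\Phi_s(x,y)|\le C(\kappa_s*q_{Ks})(y-x).
$$
Let $k\ge1$ and $\tau=t/k$. Since $\nu_s\le\max(1,(\tau/s)^{2\theta})\nu_\tau$, we have
$$
\int_0^te^{-s/\tau}\kappa_s\,ds\le\Omega(t)\delta_0+C\tau\nu_\tau .
$$
On the simplex $s_1+\dots+s_k\le t$ we have $1\le e^k\prod_ie^{-s_i/\tau}$. The semigroup property of $q$ then yields
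$$
|p_t^{(k)}(x,y)|\le C_1^{k+1}\big((\Omega(t)\delta_0+\tau\nu_\tau)^{*k}*q_{Kt}\big)(y-x).
$$
Let $M\ge1$ be a constant, to be fixed below. For $t$ small, depending on $M$ but not on $k$, we have $\Omega(t)\le1/M$ and $M\tau\nu_\tau(\rn)\le CM\tau^{1-2\theta}\le1$. Then
$$
(\Omega(t)\delta_0+\tau\nu_\tau)^{*k}\le M^{-k}\sum_{j\ge0}\frac{(Mt\nu_\tau)^{*j}}{j!}\le(e/M)^k\,\sigma_t^{\varphi,0}*\delta_{kw},
$$
where $\varphi(u)=M(1\wedge|u|^2\tau^{-2\theta})$ and $w=M\tau\int_{|u|\le1}u\,\nu_\tau(du)$.

In Case~I, $w=0$. In Case~II, $|w|\le CM\tau^{1-\theta}$, and so $w\in B_\tau$ for small $t$, by the choice of $\theta$. Thus (iv) gives $q_\tau*\delta_w\le C_2q_{3\tau}$, with $C_2$ independent of $M$ and $k$. Taking the $k$-th convolution power, we get $q_t*\delta_{kw}\le C_2^kq_{3t}$. By Lemma~\ref{comp},
$$
|p_t^{(k)}(x,y)|\le C_M\,(eC_1C_2/M)^k\,q_{(3K+6+M)t}(y-x).
$$
Choose $M\ge2eC_1C_2$ and sum over $k$.
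\end{proof}

\section{Upper and lower bounds. Proof of Theorem~\ref{t3}}\label{s6}

Put $\Lambda=1+b_2+b_3$ and $B=B_{K(\Lambda)t}$. Let $X$ be the Feller process with semigroup $(S_t)$, started at $x$.

\begin{lemma}\label{coupling}
Let $0<r\le t$. For each of the two requirements below there is a pair of random variables $(U,Y)$ that satisfies it and has $\Pp(Y\in B\mid U)\ge1/2$.
\begin{itemize}
\item[a)] $U$ has the law of $X_r$, and $U+Y$ has the law of $x+Z_{b_2r}$.
\item[b)] $U$ has the law of $x+Z_{b_1r}$, and $U+Y$ has the law of $X_r$.
\end{itemize}
\end{lemma}

\begin{proof}
On functions of $(z,y)\in\mathbb R^{2n}$ consider the operator $L_1+A_{\varphi,b}$. Here $L_1$ acts on $z$, $A_{\varphi,b}$ acts on $y$, and
\begin{align*}
\text{a)}\quad&L_1=L,&&(\varphi,b)=\big(b_2-m(z,\cdot),\,-a(z)\big);\\
\text{b)}\quad&L_1=b_1A,&&(\varphi,b)=\big(m(z+y,\cdot)-b_1,\,a(z+y)\big).
\end{align*}
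This is a L\'evy type operator with bounded continuous characteristics. So its martingale problem has a non-exploding solution $(U_s,Y_s)$ starting at $(x,0)$, see \cite[Th.~4.5.4 and Rem.~4.5.5]{EK}. By approximation, all test functions from $C_b^2$ are allowed.

On functions of $z$ the operator acts as $L_1$. On functions of $z+y$ it acts as $b_2A$ in case a) and as $L$ in case b). These martingale problems are well posed, so $(U,Y)=(U_r,Y_r)$ has the required marginal laws.

Let $T_s$ be the semigroup of $L_1$, let $0\le F\in C_c^\infty$, and let $g=g_{K(\Lambda)t}$. The operator maps $f(z)g(y)$ to $(L_1f)g+fA_{\varphi,b}g$. By closure, the martingale property extends to $f\in D(\bar L_1)$, and then to the time-dependent function $f=T_{r-s}F$. As $|A_{\varphi,b}g|\le\Lambda\|\cM g\|_\infty$, we obtain
$$
\Ee\big[F(U_r)g(Y_r)\big]\ge T_rF(x)-\Lambda\|\cM g\|_\infty\int_0^r\Ee\,T_{r-s}F(U_s)\,ds\ge\tfrac12\,\Ee F(U_r).
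$$
Here we used \eqref{conc} and the equalities $\Ee\,T_{r-s}F(U_s)=T_rF(x)=\Ee F(U_r)$. Since $g\le\I_B$ and $F$ is arbitrary, the lemma follows.
\end{proof}

Fix a small $\eps>0$, and put $s=\eps t$ and $r=t-s$. We have $p_t(x,y)=\Ee\,p_s(X_r,y)$.

\medskip
\emph{Upper bound.} Take $K$ from Lemma~\ref{crude} and $(U,Y)$ from Lemma~\ref{coupling}\,a). Using (iv) in the third inequality, we get
\begin{align*}
p_t(x,y)&\le C\,\Ee\,q_{Ks}(y-U)\le2C\,\Ee\big[q_{Ks}(y-U);Y\in B\big]\\
&\le C_\eps\,\Ee\,q_{3Ks}(y-U-Y)=C_\eps\,q_{b_2r+3Ks}(y-x).
\end{align*}
If $b_2+3K\eps\le\beta_2$, then Lemma~\ref{comp} gives $p_t(x,y)\le Cq_{\beta_2t}(y-x)$.

\medskip
\emph{Lower bound.} By \eqref{conc} and (iii), the function $\fp_s^y=q_{b_1s}*\sigma_s^{m(y,\cdot)-b_1,a(y)}$ is at least $cV(t)$ on $B+B$. Also $V(s)\le C_\eps V(t)$ and $\Omega(s)\to0$. So Lemma~\ref{crude} shows that, for small $t$,
$$
p_s(z,y)\ge cV(t)\qquad\text{whenever }y-z\in B+B.
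$$
Take $(U,Y)$ from Lemma~\ref{coupling}\,b). Then
$$
p_t(x,y)=\Ee\,p_s(U+Y,y)\ge cV(t)\,\Pp(y-U\in B,\ Y\in B)\ge\frac c2V(t)\int_Bq_{b_1r}(y-x-w)\,dw .
$$
Let $\eps$ be so small that $b_1r>3s$ and $b_1r-2s\ge\beta_1t$. Write $q_{b_1r}=q_{b_1r-3s}*q_{3s}$. By (iv) and Lemma~\ref{comp}, the last integrand is at least $cq_{b_1r-2s}(y-x)\ge c'q_{\beta_1t}(y-x)$. By \eqref{conc}, $V(t)\operatorname{vol}(B)\ge\int_Bq_t\ge1/2$. This proves the lower bound.

\medskip
Both bounds, and the continuity of $p$, are now established for $t\le t_0$ with some $t_0>0$. The Chapman--Kolmogorov equation with $\lceil T/t_0\rceil$ equal steps extends them to $(0,T]$. \qed

\section{Proof of Theorem~\ref{t4}}\label{s7}

If $q_{t/2}$ is bounded, then it belongs to $L^2$, and hence $e^{-t\psi}\in L^1$.

a) Let $\eta$ be the H\"older order. Then $\int(1-\cos\xi\cdot h)e^{-t\psi(\xi)}d\xi\le C_t|h|^\eta$. Averaging over $|h|\le1/R$ gives $\int_{|\xi|\ge R}e^{-t\psi}d\xi\le C_tR^{-\eta}$. Since $\sqrt\psi$ is subadditive, $\psi\le2\psi(\xi)+C$ on the unit ball centred at $\xi$. Therefore $e^{-2t\psi(\xi)}\le C_t|\xi|^{-\eta}$ for large $\xi$. It follows that $\liminf\psi(\xi)/\log|\xi|\ge\eta/(2t)$ for every $t>0$.

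b) Write $q_{(\beta-1)t}=G+W$, where $G,W\ge0$, $G$ is bounded and $\|W\|_1\le1/(2C)$. Then $q_t\le C\|G\|_\infty+CW*q_t$. By iteration, $q_t\le2C\|G\|_\infty+(CW)^{*j}*q_t$, and the last term tends to zero in $L^1$. So all $q_t$ are bounded, and therefore continuous. Evaluating the hypothesis at $0$ and iterating it, we obtain \textbf{D}.

c) We have $\int e^{\lambda\cdot x}q_t(x)dx=\exp\big(t\int(\cosh(\lambda\cdot u)-1)\mu(du)\big)$. The integral in the exponent is finite and unbounded in $\lambda$, so $q_s\le Cq_t$ forces $s\le t$. \qed

\appendix
\section*{Appendix A}
\setcounter{section}{1}\setcounter{equation}{0}

\begin{proof}[Proof of Proposition~\ref{qt} in Case I]
Here $V(t)=q_t(0)$, and (i) is condition \textbf{D}. Let $\langle\cdot\rangle_t$ denote the mean with respect to the probability measure proportional to $e^{-t\psi(\xi)}d\xi$. Put
$$
h_t(x)=\frac{q_t(x)}{V(t)}=\langle\cos\xi\cdot x\rangle_t,\qquad
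\ell(t)=\langle\psi\rangle_t=\int(1-h_t(u))\mu(du)=-\frac{V'(t)}{V(t)}.
$$
Since $t\psi\le e^{t\psi/2}$, we have $t\ell(t)\le V(t/2)/V(t)\le C$.

The basic tool is Ginibre's inequality \cite{Gi}, which here reads
\begin{equation}\label{gin}
\tfrac12\big(q_t(x+u)+q_t(x-u)\big)\ge q_t(x)h_t(u).
\end{equation}
We recall his argument. Inequality \eqref{gin} says that $\cos\xi\cdot x$ and $\cos\xi\cdot u$ have non-negative covariance. This covariance is a positive multiple of
$$
\iint(\cos\xi\cdot x-\cos\xi'\cdot x)(\cos\xi\cdot u-\cos\xi'\cdot u)\,e^{-t\psi(\xi)-t\psi(\xi')}d\xi\,d\xi'.
$$
Substitute $\xi=\zeta+\zeta'$ and $\xi'=\zeta-\zeta'$, and put $F(\zeta)=\sin(\zeta\cdot x)\sin(\zeta\cdot u)$. The integral becomes a positive multiple of
$$
\iint F(\zeta)F(\zeta')\exp\Big(-2t\int\big(1-\cos(\zeta\cdot w)\cos(\zeta'\cdot w)\big)\mu(dw)\Big)d\zeta\,d\zeta'.
$$
The exponential is a continuous integrable kernel. It is positive semi-definite: for finite $\mu$ expand it in a power series, and in general pass to the pointwise limit. This proves \eqref{gin}.

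Rewrite \eqref{gin} as $\Delta_uq_t+(1-h_t(u))q_t\ge0$. This implies $|\Delta_uq_t|\le\Delta_uq_t+2(1-h_t(u))q_t$. Integrating both inequalities with respect to $\mu$, we get
\begin{equation}\label{liyau}
\partial_th_t\ge0,\qquad\cM q_t\le\partial_tq_t+2\ell(t)q_t .
\end{equation}

(ii) Put $B_t=\{h_t\ge17/18\}$. Choose $R$ with $\langle\I_{\{|\xi|>R\}}\rangle_t\le1/72$, and let
$$
g_t(y)=1-36\big\langle(1-\cos\xi\cdot y)\I_{\{|\xi|\le R\}}\big\rangle_t .
$$
Then $g_t\le1=g_t(0)$. If $g_t(y)>0$, then $1-h_t(y)\le1/18$. Finally, $\cM g_t\le36\ell(t)\le C/t$.

(iii) The function $(1-h_t(x))^{1/2}=\langle\frac12|1-e^{i\xi\cdot x}|^2\rangle_t^{1/2}$ is subadditive. Hence $h_t\ge1/2$ on $B_t+B_t+B_t$. By (i), it suffices to show that $h_{\eps t}\ge c$ on $\{h_t\ge1/2\}$. Suppose, on the contrary, that $t_j\to0$, $h_{t_j}(y_j)\ge1/2$ and $h_{\eps t_j}(y_j)\to0$. The functions
$$
F_j(z)=\frac1{(2\pi)^nV(t_j)}\int\cos(\xi\cdot y_j)e^{-zt_j\psi(\xi)}d\xi
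$$
are holomorphic in $\{\RR z>0\}$, and by (i) they are locally uniformly bounded. For $z\in(0,\eps]$, \eqref{liyau} gives $0\le F_j(z)\le h_{\eps t_j}(y_j)V(zt_j)/V(t_j)\to0$. By Vitali's theorem $F_j(1)\to0$. This contradicts $F_j(1)=h_{t_j}(y_j)\ge1/2$.

(iv) Let $s=\eps t$ and $y\in B_t$. By (iii), \eqref{gin} and the symmetry of $B_t$,
$$
q_{3s}(x+y)\ge\int_{B_t}q_s(x+z)q_{2s}(y-z)dz\ge cV(t)\int_{B_t}q_s(x+z)dz\ge cV(t)\,q_s(x)\int_{B_t}h_s(z)dz .
$$
On $B_t$ we have $h_s\ge c$. By \eqref{conc}, $V(t/K)\operatorname{vol}(B_t)\ge1/2$ for $K=K(1)$. In view of (i), this proves (iv).

(v) For $s\in[t/3,2t/3]$, the monotonicity of $h$ and (i) give $q_s+q_{t-s}\le Cq_t$. Hence $\cM q_t\le(\cM q_s)*q_{t-s}\le C(\cM q_s)*q_t$. By \eqref{liyau}, $\int_{t/3}^{2t/3}\cM q_s\,ds\le Cq_t$. Averaging over $s$, we obtain $\cM q_t\le Ct^{-1}q_{2t}$.
\end{proof}

\section*{Appendix B}
\setcounter{section}{2}\setcounter{equation}{0}

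\begin{proof}[Proof of Proposition~\ref{qt} in Case II]
Define $r_t$ by $H(r_t)=1/t$, and let $B_t$ be the ball of radius $r_t$ centred at $0$. Condition \textbf{N} and the bound $H(\lambda r)\le\lambda^{-2}H(r)$, $\lambda\le1$, give
\begin{equation}\label{scal}
c(s/t)^{1/\alpha}\le r_s/r_t\le(s/t)^{1/2},\qquad s\le t.
\end{equation}
Since $\alpha>1$, for $r\le1$ we have $1+\int_{r<|u|\le1}|u|\mu(du)\le1+rH(r)+\int_r^1H(\rho)d\rho\le CrH(r)$. Put $[f]_r(x)=\max_{k\le2}\sup_{|y|\le r}r^k|\nabla^kf(x+y)|$. Taylor's formula then gives
\begin{equation}\label{taylor}
\cM f(x)\le CH(r)[f]_r(x)+\int_{|u|>r}|f(x+u)|\mu(du),\qquad r\le1.
\end{equation}
Let $\chi\in C_c^\infty$ satisfy $\I_{B(0,1/2)}\le\chi\le\I_{B(0,1)}$. By \eqref{taylor}, $\cM[\chi(\cdot/r)]\le CH(r)$. So (ii) holds with $g_t=\chi(\cdot/r_t)$. By Dynkin's formula we also have
\begin{equation}\label{tight}
\Pp(|Z_t|>Rr_t)\le CtH(Rr_t)\le CR^{-\alpha},\qquad1\le R\le1/r_t .
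\end{equation}

\emph{Properties (i) and (iii).} By \textbf{N}, the probability densities $f_t=r_t^nq_{t/2}(r_t\,\cdot)$ satisfy $|\hat f_t(\xi)|\le Ce^{-c|\xi|^\alpha}$. By \eqref{tight}, they are tight along any sequence $t\to0$. Every such sequence therefore has a subsequence along which $f_t$ converges, uniformly and in $L^1$, to a probability density $f$. Since $\alpha>1$, $f$ is real analytic, and so it is positive almost everywhere. Thus $r_t^nq_t(r_t\,\cdot)=f_t*f_t$ converges uniformly to the strictly positive continuous function $f*f$. It follows that, for each $R$,
\begin{equation}\label{near}
V(t)\le Cr_t^{-n},\qquad q_t\ge c_Rr_t^{-n}\ \text{ on }B(0,Rr_t).
\end{equation}
Together with \eqref{scal}, this gives (i) and (iii).

\emph{Property (iv).} In view of \eqref{scal}, it is enough to prove that for each $R'\ge1$
\begin{equation}\label{harn}
[q_t]_{R'r_t}\le Cq_{3t}.
\end{equation}
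By \eqref{tight}, we can fix $R$ such that $G_s=q_s\,\chi(\cdot/(Rr_s))$ has integral at least $3/4$. Put $W_s=q_s-G_s\ge0$. Then
$$
|\nabla^kG_s|\le Cr_s^{-n-k}\quad(k\le2),\qquad W_s*G_s\le\tfrac12q_{2s}.
$$
Write $t=\sum_{j\ge1}s_j$ with $s_j=c_0tj^{-3}$, and put $t_j=\sum_{i>j}s_i$ and $r=r_t$. By \eqref{scal}, $\sum_jr_{s_j}\le Cr$ and $r_{s_j}\ge cj^{-3}r$. Splitting the factors $q_{s_1},q_{s_2},\dots$ one after another, we get
\begin{equation}\label{split}
q_t=\sum_{j\ge1}W_{s_1}*\dots*W_{s_{j-1}}*G_{s_j}*q_{t_j},
\end{equation}
because the remainder after $j$ steps has integral at most $4^{-j}$.

Let $I_\rho$ be the indicator of $B(0,\rho)$, and let $N=3(n+2)$. The measure $G_{s_1}*\dots*G_{s_{j-1}}$ has mass at least $(3/4)^{j-1}$ and is supported in $B(0,Cr)$. Therefore
$$
[G_{s_j}]_{R'r}\le Cj^Nr^{-n}I_{C_1r}\le Cj^N(4/3)^{j}\,r^{-n}I_{C_2r}*G_{s_1}*\dots*G_{s_{j-1}} .
$$
Insert this into the $j$-th term of \eqref{split}, and pair each $G_{s_i}$ with $W_{s_i}$. We find that $[\,\cdot\,]_{R'r}$ of this term is at most
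$$
Cj^N(2/3)^j\,r^{-n}I_{C_2r}*q_{t'},\qquad t'=2(s_1+\dots+s_{j-1})+t_j<2t .
$$
By \eqref{tight}, $I_{C_2r}\le2I_{C_3r}*q_{2t-t'}$. By \eqref{near}, $r^{-n}I_{C_3r}\le Cq_t$. So the $j$-th term contributes at most $Cj^N(2/3)^jq_{3t}$. Summing over $j$ proves \eqref{harn}.

\emph{Property (v).} By \eqref{taylor} and \eqref{harn},
$$
\cM\check q_t(-x)\le Ct^{-1}q_{3t}(x)+\big(q_t*(\varphi\mu)\big)(x),\qquad\varphi=\I_{\{|u|>r\}} .
$$
The measure $t\varphi\mu$ has mass at most $1$. It is therefore dominated by $e$ times the corresponding compound Poisson law. That law equals $\sigma_t^{\varphi,0}*\delta_w$, where $w=t\int_{r<|u|\le1}u\,\mu(du)$ and $|w|\le Cr$. Since (ii) and (iv) are already proved, we may use Lemma~\ref{comp}. Together with \eqref{harn}, it gives
$$
t\,q_t*(\varphi\mu)\le Cq_{3t}*\sigma_t^{\varphi,0}\le Cq_{10t}.
$$
Hence (v) holds with $K=10$.
\end{proof}

\end{document}
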